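\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\ybul}{Y_\bullet}
\newcommand{\Bplus}{\mathbf{B}_+}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

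\title{On the existence of polyhedral Newton--Okounkov bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This note is concerned with the question whether a big divisor on a smooth complex projective variety has at least one Newton--Okounkov body that is a polytope. We settle it for nef divisors: the answer is yes for rational classes, and no in general for real ones. As an application, we extend the Nagata--Biran theorem from ample divisors to big and nef ones.

Following Okounkov, Lazarsfeld--Musta\c t\u a \cite{LM} and Kaveh--Khovanskii \cite{KK} attach a convex body $\Delta_{\ybul}(D)\subseteq\RR^n$ to a big $\RR$-divisor $D$ and an admissible flag $\ybul$ on an $n$-dimensional variety $X$. On surfaces these bodies are always polygons, whereas in higher dimensions they can be round even when $D$ is ample \cite{KLM}. Many applications compare $(X,D)$ with a polarized toric variety, and for this purpose one well-chosen flag suffices.

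For an ample line bundle, a general complete intersection flag produces a rational simplex \cite{AKL,Sep}. The best result we are aware of is due to Anderson--K\"uronya--Lozovanu \cite{AKL}: a rational simplex occurs for every big line bundle with finitely generated section ring, and for every big line bundle on a surface. To our knowledge, in dimension three and above the question has remained open already for big and nef line bundles.

The ample case is worth recalling. If $Y\in|kD|$ is a prime divisor, then $D-tY\equiv(1-kt)D$, so the slices of the body are homothetic, and the body is a pyramid. In general $|kD|$ may have a fixed part for every $k$. We observe that this does no harm: the fixed part lies in the augmented base locus, so adding it to $D$ does not change the volume. Every big $\QQ$-divisor therefore has a pyramid among its bodies, and nefness allows us to repeat the argument on the base of the pyramid.

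We say that $D$ has a \emph{birational Zariski decomposition} if there is a birational morphism $\pi\colon X'\to X$ from a smooth projective variety such that Nakayama's positive part $P=P_\sigma(\pi^*D)$ is nef.

\begin{theoremA}
Let $D$ be a big $\QQ$-divisor on a smooth projective variety $X$, having a birational Zariski decomposition with positive part $P$.
\begin{enumerate}
\item If $P$ is a $\QQ$-divisor, for instance if $D$ is nef, then $\Delta_{\ybul}(D)$ is a rational simplex for some admissible flag $\ybul$ on $X$.
\item If $\dim X=3$, then $\Delta_{\ybul}(D)$ is a polytope for some admissible flag $\ybul$ on $X$.
\end{enumerate}
\end{theoremA}

The second part applies to Cutkosky's threefolds with irrational positive part \cite{Cut}.

The Nagata--Biran conjecture, in its qualitative form, was recently proved for ample line bundles by OpenAI \cite{OAI1,OAI2}. Ito's account \cite{Ito} allows singular varieties, and so covers big and semiample line bundles too. Combined with these results, Theorem~A removes semiampleness: for a big and nef divisor $D$ in dimension $n\geq2$, the Seshadri constant at $r\gg0$ very general points equals $(D^n/r)^{1/n}$. See Corollary~\ref{cor:nagata}.

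Rationality cannot be dropped from Theorem~A, even for ample classes.

\begin{theoremB}
For every $n\geq3$ there are a smooth projective variety $X$ of dimension $n$ and an ample $\RR$-divisor $D$ on $X$ such that $\Delta_{\ybul}(D)$ is not a polytope, nor even a subanalytic set, for any admissible flag $\ybul$ on $X$.
\end{theoremB}

The members of an admissible flag need only be smooth at its center. One may hope to choose smooth members in Theorem~A, as one can for ample line bundles. This fails even in the finitely generated case.

\begin{theoremC}
For every $n\geq 3$ there are a smooth projective variety $X$ of dimension $n$ and a big Cartier divisor $D$ with finitely generated section ring such that $\Delta_{\ybul}(D)$ is not subanalytic for any admissible flag $\ybul$ on $X$ with $Y_1$ normal.
\end{theoremC}

Theorems~B and~C are proved on the Calabi--Yau manifolds studied by Oguiso \cite{Og} for $n=3$; see Y\'a\~nez \cite{Ya} for higher dimensions. The idea of using birational automorphisms to read off the volume function near the boundary of the big cone is due to Lesieutre \cite{Les}.

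We do not decide the question for all big $\QQ$-divisors. It remains open for those without a birational Zariski decomposition, and for those with irrational positive part in dimension at least four. In these cases we only obtain a pyramid.

Section~1 collects the facts we use. We construct pyramids in Section~2, and prove Theorem~A and its application in Section~3. Section~4 contains the proofs of Theorems~B and~C.

\section{Notation and preliminaries}

\subsection{Notation}
Throughout, $X$ is a smooth complex projective variety of dimension $n$. An \emph{admissible flag} is a chain $X=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_n=\{x\}$ of irreducible subvarieties, where $Y_i$ has codimension $i$ and is smooth at the \emph{center} $x$. We write $\nu_{\ybul}=(\nu_1,\dots,\nu_n)$ for its valuation, and $\e_1,\dots,\e_n$ for the standard basis of $\RR^n$. The stable and augmented base loci are $\mathbf B(D)\subseteq\Bplus(D)$, and $D=P_\sigma(D)+N_\sigma(D)$ is the $\sigma$-decomposition of \cite{Nak}.

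\subsection{Newton--Okounkov bodies}
For a fixed flag, the bodies of big classes are fibres of a closed convex cone in $\RR^n\times N^1(X)_\RR$, and $n!\vol_{\RR^n}\Delta_{\ybul}(D)=\vol(D)$ \cite[Theorems A and B]{LM}. We need the following further properties.

\begin{proposition}\label{prop:basic}
Let $D$ be a big $\RR$-divisor, and $\ybul$ an admissible flag centered at $x$.
\begin{enumerate}
\item If $F$ is an ample $\RR$-divisor, or an effective one with $x\notin\Supp F$, then $\Delta_{\ybul}(D)\subseteq\Delta_{\ybul}(D+F)$.
\item If $t\geq0$ and $D-tY_1$ is big, then $\Delta_{\ybul}(D)_{\nu_1\geq t}=\Delta_{\ybul}(D-tY_1)+t\e_1$.
\item If $x\notin\Supp N_\sigma(D)$, then $\Delta_{\ybul}(D)=\Delta_{\ybul}(P_\sigma(D))$.
\end{enumerate}
\end{proposition}

\begin{proof}
The body $\Delta_{\ybul}(D)$ is the closed convex hull of the vectors $\nu_{\ybul}(D')$, where $D'$ runs over the effective $\RR$-divisors numerically equivalent to $D$ \cite[Proposition 1.4]{KL}. This gives (1). The other two statements are \cite[Proposition 1.6 and Theorem C]{KL}.
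\end{proof}

\begin{remark}\label{rem:birational}
Let $\pi\colon X'\to X$ be a birational morphism of smooth projective varieties that is an isomorphism over an open set $U$. Admissible flags centered in $U$ correspond to admissible flags centered in $\pi^{-1}(U)$, and corresponding flags assign the same body to $D$ and to $\pi^*D$. For Cartier divisors the sections and the valuations are the same; the general case follows by homogeneity and continuity.
\end{remark}

\begin{lemma}\label{lem:slice}
Let $\ybul$ be an admissible flag with $Y=Y_1$ smooth, and $Z_\bullet$ the induced flag on $Y$. Let $P$ be a big and nef $\RR$-divisor such that $P|_Y$ is big. Then
\[
\Delta_{\ybul}(P)_{\nu_1=0}=\{0\}\times\Delta_{Z_\bullet}(P|_Y).
\]
\end{lemma}

\begin{proof}
Suppose first that $P$ is an ample $\QQ$-divisor. By \cite[Theorem 4.26]{LM}, the left-hand side is the body of the restricted linear series of $P$ on $Y$. This series is complete in large divisible degrees by Serre vanishing, so the claim holds.

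In general, choose ample $\QQ$-divisors $A_j$ converging to $P$, with $A_j-P$ ample. Proposition~\ref{prop:basic}(1) and the closedness of the cone above give
\[
\Delta_{\ybul}(P)=\bigcap_j\Delta_{\ybul}(A_j),\qquad
\Delta_{Z_\bullet}(P|_Y)=\bigcap_j\Delta_{Z_\bullet}(A_j|_Y),
\]
and the lemma follows from the first case.
\end{proof}

\subsection{Volumes}
The next result is part of a theorem of Fulger--Koll\'ar--Lehmann.

\begin{theorem}[{\cite[Theorem B]{FKL}}]\label{thm:FKL}
If $D$ is a big $\RR$-divisor and $F$ is an effective $\RR$-divisor with $\Supp F\subseteq\Bplus(D)$, then $\vol(D+F)=\vol(D)$.
\end{theorem}

\section{Pyramids}

Our goal in this section is to lower the dimension by one. The first step needs no hypothesis beyond bigness and rationality.

\begin{theorem}\label{thm:pyramid}
Let $n\geq2$, let $D$ be a big $\QQ$-divisor, and let $U\subseteq X\setminus\Bplus(D)$ be a dense open set. There are an integer $k>0$ and a prime divisor $Y$ meeting $U$ such that
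\[
\Delta_{\ybul}(D)=\conv\Bigl(\Delta_{\ybul}(D)_{\nu_1=0},\ \tfrac1k\e_1\Bigr)
\]
for every admissible flag centered in $U$ with $Y_1=Y$.
\end{theorem}

\begin{proof}
Choose $k$ such that $kD$ is Cartier, the base locus of $|kD|$ is $\mathbf B(D)$, and $|kD|$ defines a birational map. Let $F$ be the fixed part of $|kD|$, and $Y$ a general member of its moving part. Then $Y$ meets $U$, and it is a prime divisor by Bertini's theorem, as $n\geq2$. Moreover $\Supp F\subseteq\Bplus(D)$.

For $0\leq t<1/k$, the relation $kD\sim Y+F$ yields
\[
D-tY\equiv(1-kt)D+tF .
\]
Since the center of the flag is not on $F$, Proposition~\ref{prop:basic}(1) shows that
\[
(1-kt)\Delta_{\ybul}(D)\subseteq\Delta_{\ybul}(D-tY).
\]
These two convex bodies have the same volume by Theorem~\ref{thm:FKL}, hence they are equal. Writing $\Delta=\Delta_{\ybul}(D)$, we deduce from Proposition~\ref{prop:basic}(2) that
\[
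\Delta_{\nu_1\geq t}=(1-kt)\Delta+t\e_1 .
\]
In particular $\Delta_{\nu_1=t}=(1-kt)\Delta_{\nu_1=0}+t\e_1$ for $0\leq t<1/k$. Letting $t$ tend to $1/k$, we also get $\Delta_{\nu_1\geq1/k}=\{\e_1/k\}$. This describes the required pyramid.
\end{proof}

When the positive part is nef, the base of the pyramid is again the body of a complete linear series.

\begin{corollary}\label{cor:step}
Let $n\geq2$, let $D$ be a big $\QQ$-divisor with $P=P_\sigma(D)$ nef, and let $U\subseteq X$ be a dense open set. There are a smooth projective variety $S$ of dimension $n-1$, a morphism $j\colon S\to X$, a dense open set $V\subseteq S$ and an integer $k>0$ with the following properties.
\begin{enumerate}
\item The divisor $j^*P$ is big and nef.
\item For every admissible flag $Z_\bullet$ on $S$ centered in $V$, there is an admissible flag $\ybul$ on $X$ centered in $U$ with
\[
\Delta_{\ybul}(D)=\conv\Bigl(\{0\}\times\Delta_{Z_\bullet}(j^*P),\ \tfrac1k\e_1\Bigr).
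\]
\end{enumerate}
\end{corollary}

\begin{proof}
Shrink $U$ so that it avoids $\Bplus(D)$, $\Bplus(P)$ and $\Supp N_\sigma(D)$, and take $Y$ and $k$ from Theorem~\ref{thm:pyramid}. Let $\rho\colon\widetilde X\to X$ be an embedded resolution of $Y$ that is an isomorphism over an open set $U'\subseteq U$ meeting $Y$. Let $S$ be the strict transform of $Y$, and put $j=\rho|_S$ and $V=j^{-1}(U')$. As $Y\not\subseteq\Bplus(P)$, the nef divisor $j^*P$ is big.

Given $Z_\bullet$, extend it by $\widetilde X$ to a flag $\widetilde Y_\bullet$ on $\widetilde X$, and let $\ybul$ be its image in $X$. By Proposition~\ref{prop:basic}(3) and Remark~\ref{rem:birational},
\[
\Delta_{\ybul}(D)=\Delta_{\ybul}(P)=\Delta_{\widetilde Y_\bullet}(\rho^*P).
\]
Lemma~\ref{lem:slice} identifies the slice $\nu_1=0$ of this body with $\{0\}\times\Delta_{Z_\bullet}(j^*P)$. We conclude by Theorem~\ref{thm:pyramid}.
\end{proof}

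\section{Simplices and Seshadri constants}

We prove Theorem~A in a form that keeps track of the center of the flag, as the induction requires.

\begin{theorem}\label{thm:simplex}
Let $D$ be a big $\QQ$-divisor having a birational Zariski decomposition with positive part $P$, and let $U\subseteq X$ be a dense open set.
\begin{enumerate}
\item If $P$ is a $\QQ$-divisor, then there are an admissible flag $\ybul$ centered in $U$ and positive rational numbers $a_i$ such that $\Delta_{\ybul}(D)=\conv(0,a_1\e_1,\dots,a_n\e_n)$.
\item If $n=3$, then $\Delta_{\ybul}(D)$ is a pyramid over a polygon for some admissible flag $\ybul$ centered in $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
After shrinking $U$, Remark~\ref{rem:birational} allows us to replace $X$ by the model on which the decomposition is defined. Thus $P=P_\sigma(D)$ is nef.

$(1)$ For $n=1$ the body is $[0,\deg D]$. For $n\geq2$ apply Corollary~\ref{cor:step}. The divisor $j^*P$ is a big and nef $\QQ$-divisor on $S$, so it equals its own positive part. By induction on $n$, its body has the required form for some flag $Z_\bullet$ centered in $V$. The pyramid over it with apex $\e_1/k$ has the required form as well.

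$(2)$ Apply Corollary~\ref{cor:step} with any flag centered in $V$. The Newton--Okounkov body of a big $\RR$-divisor on a smooth projective surface is a polygon \cite[Theorem B]{KLM}, and the claim follows.
\end{proof}

For a big Cartier divisor $D$, let $s_r(kD)$ be the largest $m$ such that $H^0(X,\sO_X(kD))$ separates $m$-jets simultaneously at $r$ general points. Put
\[
\varepsilon(\|D\|;r)=\lim_{k\to\infty}\frac{s_r(kD)}{k};
\]
this is the Seshadri constant of the complete linear series of $D$ in the sense of \cite[\S2.1]{Ito}.

We use two results, both valid for $n\geq2$. First, suppose that $\Delta_{\ybul}(D)$ is a rational polytope. Choose an integer $\ell>0$ such that $\ell\Delta_{\ybul}(D)$ is a lattice polytope, and let $(T,A)$ be the associated polarized toric variety. Then
\begin{equation}\label{eq:ito}
\varepsilon(\|D\|;r)\geq\tfrac1\ell\,\varepsilon(T,A;r),
\end{equation}
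where $\varepsilon(T,A;r)$ is the Seshadri constant at $r$ very general points. This comparison is due to Ito \cite{Ito13}; see \cite[Theorem 3.2 and (2.8)]{Ito}. It applies because $\nu_{\ybul}$ is the lexicographic valuation in algebraic local parameters adapted to the flag. Second, an ample line bundle $A$ on a possibly singular projective variety $T$ of dimension $n$ satisfies
\begin{equation}\label{eq:nagata}
\varepsilon(T,A;r)=(A^n/r)^{1/n}\qquad\text{for all }r\gg0 .
\end{equation}
This is the theorem of \cite{OAI1,OAI2}, in the form \cite[Theorem 1.1]{Ito}.

\begin{corollary}\label{cor:nagata}
Let $n\geq2$, and let $D$ be a big Cartier divisor having a birational Zariski decomposition with rational positive part. Then
\[
\varepsilon(\|D\|;r)=\bigl(\vol(D)/r\bigr)^{1/n}\qquad\text{for all }r\gg0.
\]
If $D$ is big and nef, then its Seshadri constant at $r\gg0$ very general points is $(D^n/r)^{1/n}$.
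\end{corollary}

\begin{proof}
The upper bound for $\varepsilon(\|D\|;r)$ follows from $h^0(kD)\geq r\binom{n+s_r(kD)}{n}$. For the lower bound, take the flag of Theorem~\ref{thm:simplex}(1). Then $A^n=\ell^n\vol(D)$, and we apply \eqref{eq:ito} and \eqref{eq:nagata}.

Now let $D$ be nef, and let $x_1,\dots,x_r$ be very general, so that $kD$ separates $s_r(kD)$-jets at these points for every $k$. Let $C$ be an integral curve through some $x_j$, and let $k\gg0$. There is a section of $kD$ vanishing to order at least $s_r(kD)$ at every $x_i$, whose leading term at $x_j$ does not vanish identically on the tangent cone of $C$. Its divisor does not contain $C$, hence
\[
k\,(D\cdot C)\geq s_r(kD)\sum_i\mult_{x_i}C .
\]
The Seshadri constant is therefore at least $\varepsilon(\|D\|;r)$. It is at most $(D^n/r)^{1/n}$, since a nef class on the blow-up has non-negative top self-intersection.
\end{proof}

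\section{Divisors without polyhedral bodies}

Fix $n\geq3$. For the rest of the paper, $X\subseteq\PP^n\times\PP^n$ is a general complete intersection of $n-1$ divisors of bidegree $(1,1)$ and one of bidegree $(2,2)$. It is smooth of dimension $n$, and $K_X$ is trivial. Let $p_1,p_2\colon X\to\PP^n$ be the projections, and put $H_i=p_i^*\sO(1)$. The Lefschetz theorem gives $\Pic X=\ZZ H_1\oplus\ZZ H_2$, and one computes
\begin{equation}\label{eq:numbers}
H_1^{n-i}\cdot H_2^i=2\binom ni .
\end{equation}
In particular $p_i$ is generically finite of degree two. We denote its covering involution by $\tau_i$, and the union of the curves contracted by $p_1$ by $W$.

The next two lemmas recall the birational geometry of $X$ (cf.\ \cite{Og,Ya}). We include their short proofs.

\begin{lemma}\label{lem:involutions}
We have $\dim W=n-2$. The maps $\tau_i$ are isomorphisms in codimension one, and for $\{i,j\}=\{1,2\}$,
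\[
\tau_i^*H_i=H_i,\qquad \tau_i^*H_j=2nH_i-H_j .
\]
\end{lemma}

\begin{proof}
A fibre of $p_1$ is cut out in $\PP^n$ by $n-1$ linear forms and a quadric. Since the equations are general, the locus in the base where the linear forms have rank $n-1-c$ has codimension at least $c(c+2)$. Over this locus they define a linear space of dimension $c+1$, and the vanishing of the quadric on this space imposes $\binom{c+3}{2}$ further conditions. Hence fibres of dimension $d\geq1$ occur in codimension at least $d+2$, and $\dim W\leq n-2$.

On the other hand, the determinantal locus $\{c\geq1\}$ is non-empty of dimension at least $n-3$, and all fibres over it have positive dimension. So $\dim W=n-2$.

Away from $W$, the map $p_1$ is a finite double cover of $\PP^n\setminus p_1(W)$. Thus $\tau_1$ is an automorphism of $X\setminus W$, and $G+\tau_1^*G=p_1^*p_{1*}G$ for every divisor $G$. By \eqref{eq:numbers}, the class $p_{1*}H_2$ has degree $2n$. This gives the formulas for $\tau_1$, and those for $\tau_2$ follow by symmetry.
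\end{proof}

It follows that $\tau_1^*$ and $\tau_2^*$ preserve volumes and section rings. They also preserve the quadratic form
\[
q(aH_1+bH_2)=a^2+2nab+b^2 .
\]
The map $g=\tau_1^*\tau_2^*$ has determinant $1$ and trace $4n^2-2$, so its eigenvalues are $\lambda^{\pm1}$ for an irrational number $\lambda>1$. Write $H_1=E_++E_-$ with $gE_\pm=\lambda^{\pm1}E_\pm$. Neither of the lines $\RR E_\pm$ contains a non-zero rational class, and $q(uE_++vE_-)=uv$.

\begin{lemma}\label{lem:cone}
The big cone of $X$ is $\{uE_++vE_-\mid u,v>0\}$.
\end{lemma}

\begin{proof}
The classes $g^mH_1=\lambda^mE_++\lambda^{-m}E_-$, $m\in\ZZ$, are big, and the convex cone they span contains this open quadrant. Suppose that $uE_++vE_-$ is pseudoeffective with $u<0$. Applying $\lambda^{-m}g^m$ and letting $m\to\infty$, we find that $-E_+$ is pseudoeffective. So is $E_+$, which is impossible. The same argument excludes $v<0$.
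\end{proof}

The quotient $\varphi=\vol/q^{n/2}$ is a positive continuous function on the big cone, invariant under scaling and under $g$. In other words, it is a periodic function of $\log(u/v)$.

\begin{lemma}\label{lem:nonconstant}
The function $\varphi$ takes the value $2$, and is not constant.
\end{lemma}

\begin{proof}
We have $\varphi(H_1)=2$. If $\varphi$ were constant, then \eqref{eq:numbers}, applied to the nef classes $H_1+bH_2$ with $b\geq0$, would give
\[
\sum_{i=0}^n\binom ni^2b^i=(1+2nb+b^2)^{n/2}.
\]
But the coefficient of $b^2$ on the right exceeds that on the left by $n(n-2)(n^2-1)/4>0$.
\end{proof}

The oscillation of $\varphi$ shows up in every Newton--Okounkov body whose flag does not begin with a divisor proportional to $D$.

\begin{proposition}\label{prop:wild}
Let $D$ be a big $\RR$-divisor on $X$, and $\ybul$ an admissible flag. If $\Delta_{\ybul}(D)$ is subanalytic, then the classes of $D$ and $Y_1$ are proportional.
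\end{proposition}

\begin{proof}
Suppose that they are not. Put $D_t=D-tY_1$ and $\mu=\sup\{t\mid D_t\text{ is big}\}$. Then $D_\mu$ is a non-zero class on the boundary of the big cone. Writing $D_t\equiv u(t)E_++v(t)E_-$, we see from Lemma~\ref{lem:cone} that $\log(u(t)/v(t))$ tends to $+\infty$ or to $-\infty$ as $t\to\mu$. Hence $\varphi(D_t)$ takes every value of $\varphi$ arbitrarily close to $t=\mu$. By Lemma~\ref{lem:nonconstant}, the set
\[
I=\bigl\{t\in[0,\mu)\bigm|\vol(D_t)^2=4\,q(D_t)^n\bigr\}
\]
has infinitely many connected components.

On the other hand, Proposition~\ref{prop:basic}(2) gives
\[
\vol(D_t)=n!\,\vol_{\RR^n}\bigl(\Delta_{\ybul}(D)_{\nu_1\geq t}\bigr)\qquad(0\leq t<\mu).
\]
A compact subanalytic set is globally subanalytic. By a theorem of Comte--Lion--Rolin \cite{CLR}, the volume of the fibres of a bounded globally subanalytic family is a polynomial in globally subanalytic functions and their logarithms. Thus $I$ is definable in the structure $\RR_{\mathrm{an},\exp}$, which is o-minimal \cite{DM}. So $I$ is a finite union of points and intervals, a contradiction.
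\end{proof}

\begin{remark}
To exclude polytopes, o-minimality is not needed. For a polytope, $\vol(D_t)$ would be piecewise polynomial with finitely many pieces, and $I$ would again have finitely many components.
\end{remark}

\begin{proof}[Proof of Theorem B]
Take $D=H_1+\sqrt2\,H_2$. This class is ample, and it is not proportional to the class of any prime divisor. Now apply Proposition~\ref{prop:wild}.
\end{proof}

For Theorem~C we choose a ray on which all prime divisors are singular along $W$.

\begin{lemma}\label{lem:singular}
A prime divisor $Y\sim aH_1-bH_2$ with $b>2n-2$ is singular at every point of $W$. In particular, it is not normal.
\end{lemma}

\begin{proof}
Let $C$ be an integral curve contracted by $p_1$. Then $H_1\cdot C=0$ and $H_2\cdot C>0$, so $Y\cdot C<0$ and $C\subseteq Y$. The differential of an equation $s$ of $Y$ is a section $ds$ of $\Omega_X(Y)|_Y$, which vanishes exactly at the singular points of $Y$.

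The divisor $H=H_1+H_2$ is very ample, so $\Omega_X(2H)$ is globally generated. As $T_X\simeq\Omega_X^{n-1}$, the bundle $T_X((2n-2)H)$ is globally generated too. Contracting its sections with $ds$ produces sections of $\sO_C(Y+(2n-2)H)$. This line bundle has degree $(2n-2-b)(H_2\cdot C)<0$, so all of them vanish. Hence $ds$ vanishes along $C$.

Finally, $W$ has codimension one in $Y$ by Lemma~\ref{lem:involutions}, so $Y$ is not normal.
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $b=2n-1$ and
\[
D=\tau_1^*(H_1+bH_2)=(2nb+1)H_1-bH_2 .
\]
The section ring of $D$ is that of the ample divisor $H_1+bH_2$, so it is finitely generated and $D$ is big. Suppose that $\Delta_{\ybul}(D)$ is subanalytic. Since $D$ is primitive in $\Pic X$, Proposition~\ref{prop:wild} gives $Y_1\sim mD$ for an integer $m\geq1$. By Lemma~\ref{lem:singular}, $Y_1$ is not normal.
\end{proof}

\begin{remark}
The same argument shows that, for this $D$, no admissible flag centered at a point of $W$ has a subanalytic body. The center of the flag in Theorem~\ref{thm:simplex} can therefore be placed in any dense open set, but it cannot be prescribed.
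\end{remark}

\end{document}
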